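\documentclass[a4paper,11pt]{article}
\usepackage[hmargin=0.9in,vmargin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathrsfs,enumerate,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\vac}{|0\rangle}
\newcommand{\proof}{\par\medskip\noindent\textit{Proof: }\ignorespaces}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\title{Scalable Stabilization of Many-Body Quantum States\\ via Local Reduced Filters:\\ A Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feedback stabilization of a large quantum system requires a controller whose cost per site and convergence rate do not deteriorate with the number of sites. We determine which pure states of a qubit lattice admit such a controller, in any spatial dimension. They are exactly the invertible states, that is, the states which, together with an auxiliary state, are generated from a product state by almost local Hamiltonian evolution in finite time. Necessity holds for every decentralized diffusive protocol whose local error decays faster than all powers of time. No non-demolition structure, target invariance or bound on the controller memory is assumed. Conversely, every invertible state is exponentially stabilized by one scalar filter per qubit, using boundedly many auxiliary qubits per site and any positive detection efficiency. The rate is independent of the system size, and coupling the filters makes it robust to weak time-varying perturbations acting on all sites. Every invertible state is also stabilized by time-independent dissipation without auxiliary qubits, and we characterize when this dissipation can be chosen frustration-free and of finite range.
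\end{abstract}

\section{Introduction}

Measurement-based feedback uses the record of a continuous measurement to drive an open quantum system to a prescribed state. For a stochastic master equation (SME) of fixed dimension, there is an extensive stabilization theory \cite{MvH,TNA}. Reduced filters \cite{CSR,LA} and filter-free schemes \cite{FT} avoid the real-time propagation of the full density matrix. Liang and Dong \cite{LD} proved that, under quantum non-demolition (QND) measurements, a filter for the sector populations yields exponential stabilization in the presence of time-varying target-preserving perturbations. They left open the treatment of non-QND measurements and of perturbations that destroy target invariance. Scalability is also among the open problems listed in the review \cite{LZGD}.

For a system of $n$ qubits, two difficulties remain. First, the number of QND sectors, and hence the size of a population filter, can be $2^n$. Second, a sample Lyapunov exponent does not control the transient. Recurrence and compactness arguments give no useful bound, as a function of $n$, on the time needed to approach the target. This leads to the question of which many-body states can be stabilized by local controllers at a rate independent of $n$.

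The same question arises in dissipative state engineering \cite{Kraus,VWC}. Stabilizability by local dissipation was characterized in \cite{TV} without control of the rate. Convergence in time $O(\log n)$ is known for particular families, most recently for injective matrix product states and sufficiently injective tensor network states in higher dimensions \cite{BSCT}. Topological codes cannot be prepared that fast \cite{KP}. Coser and P\'erez-Garc\'ia \cite{CPG} asked whether fast dissipation and gapped Hamiltonian paths classify pure states in the same way. They showed that a gapped path gives an approximate dissipative preparation in polylogarithmic time, and studied the converse in examples.

We show that size-independent stabilizability is equivalent to invertibility, a notion due to Kitaev; see \cite{KSY}. It is known that a pure state prepared \emph{exactly} by a constant-depth circuit of channels is invertible, and that invertible states are trivial as mixed-state phases \cite{EC,Anyons}. These facts follow by dilating the circuit and by discarding the auxiliary system, respectively. They do not settle the stabilization problem. A stabilizing loop reaches its target only in infinite time, its light cone grows without bound, and it must attract every initial state.

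The contributions of the paper are the following.
\begin{enumerate}
\item \textbf{Characterization of scalable stabilizability:}
A pure state is invertible if and only if some decentralized protocol approaches it locally faster than every power of time, and then exponential convergence is achievable (Theorem~\ref{thm:main}). For a short-range correlated state that is not invertible, the error of every decentralized protocol is bounded below by a power of time (Corollary~\ref{cor:dichotomy}).

\item \textbf{Robust stabilization by local reduced filters:}
One scalar filter per qubit suffices. The rate and the robustness margin against time-varying non-QND perturbations are independent of the system size. Perturbations of local strength $\kappa'$ that destroy target invariance leave a defect density $O(\kappa'^{\,1-\alpha})$, for any prescribed $\alpha\in(0,1]$ (Theorem~\ref{thm:filter}).

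\item \textbf{Dissipative stabilization without auxiliary systems:}
Every invertible state is the attractor of a rapidly mixing almost local Lindblad generator on the plant alone (Theorem~\ref{thm:lindblad}). A frustration-free generator of finite range exists exactly when the state also has local topological quantum order (Corollary~\ref{cor:finite}).
\end{enumerate}

Several steps adapt known ideas. The comparison of volume and boundary terms comes from block dynamics of spin systems \cite{DSVW}, and layered preparation by local channels appears in \cite{BK}. The block decomposition of a local evolution follows \cite{HHKL}, and the iteration of small local rotations is in the spirit of \cite{BHM}. Locality bounds for dynamics with measurements were studied in \cite{FYHL}. Here we need, and prove, a bound that includes the measurement records and allows arbitrary measurable feedback.

Section~\ref{sec:model} presents the model and the main theorem. Sections~\ref{sec:diss} and~\ref{sec:filter} construct the dissipative and the measurement-based stabilizers. Section~\ref{sec:nec} proves necessity. Section~\ref{sec:ex} gives examples and Section~\ref{sec:concl} concludes. Two technical lemmas are proved in the appendices.

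\textbf{Notation.}
We write $\ii$ for the imaginary unit, $\Id$ for the identity and $\|\cdot\|$ for the operator or vector norm. A unit vector is identified with its density operator, and $\rho(O):=\Tr(\rho O)$. The dimension $D\geq1$ is fixed, $\Lambda\subset\mathbb Z^D$ is finite and $d$ is the $\ell^\infty$ distance. For $X\subseteq\Lambda$, set $X^{+r}:=\{y\in\Lambda\mid d(y,X)\leq r\}$ and $B(x,r):=\{x\}^{+r}$. The marginal of $\rho$ on $X$ is $\rho_X$, and $\|\rho-\sigma\|_X:=\|\rho_X-\sigma_X\|_1$.

A nonincreasing $f:[0,\infty)\to[0,\infty)$ is \emph{rapid} if $r^kf(r)\to0$ for every $k$. Polynomial multiples, square roots and tail sums of a rapid function are dominated by rapid functions, and so is $f(cr^a)$ for $a,c>0$. The letters $c,C$ and $f$ denote positive constants and rapid functions that may change from line to line. \emph{They never depend on $\Lambda$ or on the sites involved.}

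We use standard facts on fidelity and entropy \cite{Wat,Tom}: Uhlmann's theorem, the inequalities of Pinsker and Fannes, and the bound $F(\rho,\sigma)^2\geq e^{-S(\rho\|\sigma)}$, where $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$. The purified distance $\sqrt{1-F^2}$ is a metric that contracts under channels.

\section{Stochastic dynamical model}\label{sec:model}

The \emph{plant} consists of at most $m$ qubits at each site of $\Lambda$. A \emph{target} $\psi$ is a family of pure plant states, indexed by an arbitrary collection of lattices $\Lambda$. All objects below are such families, and we suppress the index.

An operator $O$ is \emph{almost local at $x$} if $\|O\|\leq f(0)$ and, for every $r\geq0$, it is within $f(r)$ of an operator supported in $B(x,r)$. The same definition applies to a column $L=(L_j)_j$, with $L^*L=\sum_jL_j^*L_j$ and $\|L\|^2=\|L^*L\|$. An \emph{almost local Lindblad generator} is a map
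\begin{equation}\label{eq:lind}
\mathcal L(\rho)=\sum_{x\in\Lambda}\big(-\ii[H_x,\rho]+\mathcal D_{L_x}(\rho)\big),\qquad
\mathcal D_L(\rho):=\sum_jL_j\rho L_j^*-\tfrac12\{L^*L,\rho\},
\end{equation}
where $H_x=H_x^*$ and the finite column $L_x$ are almost local at $x$.

To describe feedback, let each site carry a finite-dimensional auxiliary system and finitely many records $Y_x=(Y_{x,j})_j$. Neither the dimension nor the number of records needs to be uniformly bounded. Under a reference measure for which $Y$ is a standard Wiener process, consider the linear stochastic Schr\"odinger equation
\begin{equation}\label{eq:sse}
d\Psi=\sum_x\Big[\big(-\ii H_x-\tfrac12L_x^*L_x\big)\Psi\,dt+\sum_jL_{x,j}\Psi\,dY_{x,j}\Big].
\end{equation}
The coefficients $H_x=H_x^*$ and $L_x$ are progressively measurable functionals of $Y$. We call \eqref{eq:sse} a \emph{decentralized protocol} if:
\begin{description}
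\item[A1:] $H_x(t,Y)$ and $L_x(t,Y)$ are almost local at $x$, uniformly in $t$ and $Y$.
\item[A2:] For some constant $v$, they depend only on $Y_y(s)$ with $s\leq t$ and $d(x,y)\leq v(1+t)$.
\end{description}
The physical law of the records has density $\|\Psi(t)\|^2$, and normalization yields the usual SME \cite{BG}. The averaged plant state $\bar\rho(t)$ is the plant marginal of the reference expectation of $|\Psi(t)\rangle\langle\Psi(t)|$. Mixed initial states are treated by linearity.

Unobserved dissipation and inefficient detection correspond to records that the coefficients ignore. Thus the class contains the evolutions \eqref{eq:lind}, coherent feedback through the auxiliary systems, adaptive measurements, and filtering-based feedback with unlimited local memory and finite communication speed.

\begin{definition}
A decentralized protocol \emph{converges rapidly} to $\psi$ if there are a product initial vector and $b\geq0$ such that $\|\bar\rho(t)-\psi\|_X\leq|X|^bf(t)$ for all balls $X$ and all $t\geq0$.
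\end{definition}

This requirement is weaker than local rapid mixing \cite{CLMP}. It concerns one initial state, it allows subexponential rates, and it does not ask that $\psi$ be invariant.

A unitary $U$ is \emph{locally generated} if it is the time-one propagator of a Hamiltonian $\sum_xG_x(s)$, where $G_x(s)$ is self-adjoint, continuous in $s$, and almost local at $x$ uniformly in $s$. We use the following form of the Lieb--Robinson bound \cite[Section~3]{NSY}, which allows infinite-dimensional sites. For all $X$ and $r$, there is a unitary $U_{X,r}$ supported in $X^{+r}$ such that
\begin{equation}\label{eq:LR}
\|UOU^*-U_{X,r}OU_{X,r}^*\|\leq|X|f(r)\|O\|
\end{equation}
for every operator or column $O$ supported in $X$. The same holds for $U^*$. In particular, conjugation by $U$ or $U^*$ preserves almost locality.

\begin{definition}\label{def:inv}
The target $\psi$ is \emph{invertible} if there are a pure state $\varphi$ of boundedly many auxiliary qubits per site, a product vector $\vac=\bigotimes_x|0_x\rangle$ and a locally generated unitary $U$ such that
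\[
\Omega:=\psi\otimes\varphi=U\vac .
\]
It is \emph{weakly invertible} if this holds with arbitrary separable auxiliary spaces at the sites.
\end{definition}

\textbf{Problem setting:} Determine the targets for which a decentralized protocol achieves
\begin{equation}\label{eq:goal}
\|\bar\rho(t)-\psi\|_X\leq C|X|^{3/2}e^{-ct}\quad\text{for all }X\subseteq\Lambda,\ t\geq0\text{ and all initial states}.
\end{equation}
With $X=\Lambda$, this gives global error $\epsilon$ in time $O(\log(|\Lambda|/\epsilon))$. The following theorem solves the problem, and shows that the choice of the exponent $3/2$ is not restrictive.

\begin{theorem}\label{thm:main}
For every target $\psi$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item $\psi$ is invertible.
\item Some decentralized protocol converges rapidly to $\psi$.
\item Estimate \eqref{eq:goal} is achieved by a time-independent generator \eqref{eq:lind} on the plant alone, with $H_x\psi=0$ and $L_x\psi=0$ for all $x$.
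\item After adding boundedly many auxiliary qubits per site, \eqref{eq:goal} is achieved by a decentralized protocol with one Hermitian measurement operator, one bounded Hamiltonian control and one scalar filter per qubit. The measurement strengths and efficiencies may be unknown functions of time within any prescribed positive bounds.
\end{enumerate}
\end{theorem}

\section{Dissipative evolution toward an invertible state}\label{sec:diss}

\subsection{Defect operators and local resets}

In this subsection, $\psi$ is weakly invertible. Define
\[
n_x:=\Id-|0_x\rangle\langle0_x|,\qquad N_x:=Un_xU^*,\qquad h_x:=\mathcal E(N_x),\qquad \mathcal E(O):=\langle\varphi|O|\varphi\rangle .
\]
The map $\mathcal E$ is unital and completely positive, takes values in the plant operators, and does not enlarge supports. Hence $h_x$ is almost local at $x$, $0\leq h_x\leq\Id$ and $h_x\psi=0$. For $Q\subseteq\Lambda$, let $\mathcal R_Q(O):=\langle0_Q|O|0_Q\rangle\otimes\Id_Q$. This is the dual of the channel that resets $Q$ to $|0_Q\rangle$.

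\begin{lemma}\label{lem:rel}
Let $O=O^*$ be almost local at $x$.
\begin{enumerate}[(a)]
\item If $O\Omega=0$, then $U^*OU=\sum_{r\geq0}O_r$, where $O_r=O_r^*$ is supported in $B(x,r)$, $\|O_r\|\leq f(r)$ and $O_r\vac=0$. Moreover, $\pm O\leq\sum_yf(d(x,y))N_y$.
\item If $\Omega(O)=0$, then $\pm O\leq Cs\Id+s^{-1}\sum_yf(d(x,y))N_y$ for all $s\in(0,1]$.
\end{enumerate}
Furthermore, for every state $\rho$ of the plant and the auxiliary system and every $X$,
\begin{equation}\label{eq:dist}
\|\rho-\Omega\|_X\leq|X|^{3/2}\sum_{r\geq0}f(r)\max_{y\in X^{+r}}\rho(N_y)^{1/2}.
\end{equation}
For plant operators and plant states, these inequalities also hold with $(\psi,h_y)$ in place of $(\Omega,N_y)$.
\end{lemma}

\proof
Set $O^{(r)}:=\mathcal R_{\Lambda\setminus B(x,r)}(U^*OU)$, $O^{(-1)}:=0$ and $O_r:=O^{(r)}-O^{(r-1)}$. The map $\mathcal R_{\Lambda\setminus B(x,r)}$ is a contraction that fixes the operators supported in $B(x,r)$, so $\|O_r\|\leq f(r)$. Let $P$ project onto $|0_{B(x,r)}\rangle$, and note that $\Id-P\leq\sum_{y\in B(x,r)}n_y$.

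In case (a), $O_rP=0$, so $\pm O_r\leq\|O_r\|(\Id-P)$. In case (b), $PO_rP=0$, so
\begin{equation}\label{eq:offdiag}
\pm O_r\leq\|O_r\|\big(s\Id+2s^{-1}(\Id-P)\big).
\end{equation}
Summing over $r$ proves (a) and (b).

For \eqref{eq:dist}, let $O=O^*$ be supported in $X$ with $\|O\|\leq1$. Decompose $O-\Omega(O)\Id$ in the same way, using the sets $X^{+r}$. Then $\|O_r\|\leq|X|f(r)$ by \eqref{eq:LR}. With $\omega=U^*\rho U$, optimizing $s$ in \eqref{eq:offdiag} gives $|\omega(O_r)|\leq3\|O_r\|\,\omega(\Id-P)^{1/2}$. Since $\omega(\Id-P)\leq|X|(2r+1)^D\max_{y\in X^{+r}}\rho(N_y)$, we obtain \eqref{eq:dist}. For the last assertion, apply $\mathcal E$ to the operator inequalities and apply \eqref{eq:dist} to $\rho\otimes\varphi$.
\qed

Define a channel $\mathcal T_Q$ on the plant by
\[
\mathcal T_Q^*(O):=\mathcal E\big(U\,\mathcal R_Q(U^*OU)\,U^*\big).
\]
The state $\varphi$ enters only through the Kraus operators of $\mathcal T_Q$ and need not be physically present.

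\begin{lemma}\label{lem:reset}
For every $r$, the channel $\mathcal T_Q$ is within $|Q|f(r)$, in diamond norm, of a channel acting on the plant qubits in $Q^{+r}$. Moreover, uniformly in $Q$,
\begin{equation}\label{eq:reset}
\mathcal T_Q^*(h_x)\leq\sum_{y\notin Q}f(d(x,y))h_y .
\end{equation}
\end{lemma}

\proof
Let $K=(|0_Q\rangle\langle e_j|)_j$, where $(e_j)$ is an orthonormal basis for $Q$ with $e_0=|0_Q\rangle$. Then $J_Q\xi:=UKU^*(\xi\otimes\varphi)$ is a Stinespring isometry of $\mathcal T_Q$. Replacing $U$ by $U_{Q,r}$ from \eqref{eq:LR} proves the first claim. Next, write $U^*h_xU=\sum_rO_r$ as in Lemma~\ref{lem:rel}(a). The operator $\mathcal R_Q(O_r)$ is self-adjoint, is supported in $B(x,r)\setminus Q$ and annihilates $\vac$. It is therefore at most $f(r)\sum_{y\in B(x,r)\setminus Q}n_y$. Sum over $r$, conjugate by $U$ and apply $\mathcal E$.
\qed

\subsection{Exponential stability}

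A reset removes the defects inside $Q$ and may multiply those near its boundary. For a large cube, the first effect dominates.

\begin{theorem}\label{thm:lindblad}
Let $\psi$ be invertible, and set $\mathcal L:=\ell^{-D}\sum_Q(\mathcal T_{Q\cap\Lambda}-\mathrm{id})$, where $Q$ runs over all cubes of side $\ell$ in $\mathbb Z^D$ that meet $\Lambda$. For a sufficiently large constant $\ell$, the generator $\mathcal L$ has the properties in Theorem~\ref{thm:main}(iii).
\end{theorem}

\proof
We first check the form of $\mathcal L$. The isometry $J_Q$ maps $\psi$ to $\psi\otimes e$ for a unit vector $e$. In an orthonormal basis starting with $e$, its entries satisfy $J_0\psi=\psi$ and $J_j\psi=0$ for $j\geq1$. Since $J_0$ is a contraction, also $J_0^*\psi=\psi$. Direct expansion gives
\[
\mathcal T_Q-\mathrm{id}=-\ii[H,\cdot\,]+\mathcal D_L,\qquad H=\tfrac{\ii}{2}(J_0-J_0^*),\qquad L=(J_0-\Id,J_1,J_2,\dots).
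\]
Both $H$ and $L$ annihilate $\psi$, and by \eqref{eq:LR} they are almost local at any site of $Q$. Assigning each cube to one of its sites in $\Lambda$ yields \eqref{eq:lind}.

Write $U^*h_xU=\sum_rO_r$ as in Lemma~\ref{lem:rel}(a). We have $\mathcal R_Q(O_r)=0$ for the $(\ell-2r)_+^D$ cubes containing the ball of radius $r$ about $x$ in $\mathbb Z^D$. We have $\mathcal R_Q(O_r)=O_r$ except for the $(\ell+2r)^D$ cubes meeting that ball. Hence
\[
\ell^{-D}\sum_Q\big(\mathcal R_Q(O_r)-O_r\big)=-O_r+O_r',\qquad\|O_r'\|\leq C(1+r)^D\ell^{-1}\|O_r\|,
\]
where $O_r'$ is self-adjoint, is supported in $B(x,r)$ and annihilates $\vac$. As in Lemma~\ref{lem:reset}, it follows that
\begin{equation}\label{eq:drift}
\mathcal L^*(h_x)\leq-h_x+\sum_yM_{xy}h_y,\qquad M_{xy}=\ell^{-1}f(d(x,y)),
\end{equation}
with $f$ independent of $\ell$. Choose $\ell$ so that the row sums of $M$ are at most $1/4$. Gronwall's inequality gives $\max_x\Tr(\bar\rho(t)h_x)\leq e^{-3t/4}$ for every initial state, and \eqref{eq:dist} implies \eqref{eq:goal}.
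\qed

\section{Stabilization by local reduced filters}\label{sec:filter}

\subsection{The closed-loop system}

Let $\psi$ be invertible. Absorbing on-site unitaries into $U$, we may assume that $\vac$ is the all-zero state of the plant and auxiliary qubits. Index these qubits by $i$, and let $d(i,j)$ be the distance between their sites. Set
\[
\Pi_i:=U|1\rangle\langle1|_iU^*,\qquad F_i:=U\sigma_i^xU^*,\qquad F_i':=U\sigma^y_iU^* .
\]
Then $N_x\leq\sum_{i\text{ at }x}\Pi_i$. We measure $\Pi_i$ and use $F_i$ as control Hamiltonian:
\begin{align}
d\rho&=\Big[\sum_i\big(-\ii u_i[F_i,\rho]+\gamma_i(t)\mathcal D_{\Pi_i}(\rho)\big)+\kappa\mathcal P_t(\rho)+\kappa'\mathcal P'_t(\rho)\Big]dt+\sum_i\sqrt{\theta_i(t)}\,\mathcal G_i(\rho)\,dW_i,\label{eq:sme}\\
dY_i&=2\sqrt{\theta_i(t)}\,\rho(\Pi_i)\,dt+dW_i .\nonumber
\end{align}
Here $\mathcal G_i(\rho):=\{\Pi_i,\rho\}-2\rho(\Pi_i)\rho$, $W$ is a standard Wiener process, and $\theta_i/\gamma_i$ is the detection efficiency. The coefficients are deterministic and measurable in time, and satisfy:
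\begin{description}
\item[A3:] $0<\underline\theta\leq\theta_i(t)\leq\gamma_i(t)\leq\bar\gamma$.
\item[A4:] $\mathcal P_t$ and $\mathcal P_t'$ are almost local Lindblad generators, uniformly in $t$, and $\mathcal P_t(\Omega)=0$.
\end{description}
Thus $\mathcal P_t$ preserves the target, but it may move and multiply defects, coherently or not. Any almost local perturbation of the plant that leaves $\psi$ stationary is of this type. The term $\mathcal P_t'$ need not preserve the target.

Put $\mu:=2\sqrt{\underline\theta}$ and $k_{ij}:=(1+d(i,j))^{-D-1}$. The controller of qubit $i$ propagates one scalar:
\begin{equation}\label{eq:filter}
\begin{aligned}
dq_i&=a\,q_i(1-q_i)\,dY_i+a\mu\big[(1-q_i)w_i-q_i/4\big]dt,\qquad q_i(0)=1/2,\\
w_i&=\nu+\delta\sum_{j\neq i}k_{ij}q_j,\qquad u_i=\sqrt{a\beta}\;q_i .
\end{aligned}
\end{equation}
As in \cite{CSR,LA,LD}, $q_i$ is a controller state rather than an exact conditional probability. The coupling $\delta$ lets a filter that suspects a defect alert the filters to which the defect may spread. The floor $\nu$ keeps the filters responsive to spontaneously created defects.

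At $q_i\in\{0,1\}$ the noise coefficient vanishes and the drift does not point outward. The cutoff argument of \cite[Appendix~A]{LD} then gives a unique global solution with $q_i\in[0,1]$. Moreover, $q_i$ dominates a stochastic exponential with bounded coefficients. Hence $q_i>0$, and all moments of $1/q_i$ are bounded on finite time intervals.

\subsection{Robust exponential stability}

\begin{theorem}\label{thm:filter}
Let $\psi$ be invertible, assume \textbf{A3} and \textbf{A4}, and fix $\alpha\in(0,1]$. There are positive constants $a,\beta,\delta_0,\kappa_0,c,C$, independent of $\Lambda$ and of the coefficient paths, with the following property. For $\delta\in[0,\delta_0]$, $\nu\in[0,1]$, $0\leq\kappa\leq\kappa_0\delta^\alpha$, $\kappa'\geq0$ and every $\rho(0)$,
\begin{equation}\label{eq:robust}
\max_i\mathbb E\Tr(\rho(t)\Pi_i)+\sup_{X\neq\emptyset}|X|^{-3}\|\bar\rho(t)-\psi\|_X^2\leq C\big(e^{-ct}+\nu+\kappa'\nu^{-\alpha}\big),
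\end{equation}
where the last term is omitted if $\kappa'=0$. If $\nu=\kappa'=0$, then also
\[
\limsup_{t\to\infty}\frac1t\log\big(1-\langle\Omega|\rho(t)|\Omega\rangle\big)\leq-c\quad a.s.
\]
\end{theorem}

\proof
Let $\tau_i(t):=\int_t^\infty\exp\big(-\frac12\int_t^s\gamma_i\big)ds$. Then $\dot\tau_i=\gamma_i\tau_i/2-1$ and $\underline\tau\leq\tau_i\leq\bar\tau$, where $\underline\tau=2/\bar\gamma$ and $\bar\tau=2/\underline\theta$. Set $\beta:=\mu/(48\bar\tau)$ and $c_1:=\underline\tau\beta/(4\mu)\leq1$. The weights satisfy
\begin{equation}\label{eq:k}
\sum_jk_{ij}\leq C_k,\qquad k_{ij}k_{jl}\leq k_{il},\qquad\sum_jk_{ij}k_{jl}\leq Ck_{il}.
\end{equation}
Assume $\delta\leq1/C_k$ and $a\leq\mu/8$. Define $S_i:=q_i+w_i\leq3$ and
\[
g_i:=2-q_i+c_1S_i^{-\alpha}\geq1,\qquad K_i^0:=q_i\Id+g_i\Pi_i,\qquad K_i:=K_i^0-\tau_iu_ig_iF_i' .
\]
Note that $q_i^2g_i\leq3q_i$ and $S_i^2g_i\leq CS_i$. Until $a$ is fixed in Step~2, the constants do not depend on $a$, $\delta$ or $\nu$.

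By It\^o's formula, the drift of $\Tr(\rho K(t,q))$ is $\Tr(\rho\,\mathscr AK)$, where $\mathscr A=\mathscr A_1+\mathscr A_2+\kappa\mathcal P_t^*+\kappa'\mathcal P_t'^*$ and
\begin{align*}
\mathscr A_1K&=\partial_tK+\sum_j\big(\ii u_j[F_j,K]+\gamma_j\mathcal D_{\Pi_j}^*(K)\big),\\
\mathscr A_2K&=\sum_j\Big(a\mu\big[(1-q_j)w_j-q_j/4\big]\partial_jK+\sigma_j\sqrt{\theta_j}\,\{\Pi_j,\partial_jK\}+\tfrac12\sigma_j^2\partial_j^2K\Big),
\end{align*}
with $\sigma_j=aq_j(1-q_j)$. The nonlinear part of $\mathcal G_j$ has cancelled against the drift of $Y_j$. We have $\ii[F_i,\Pi_i]=-F_i'$, $\ii[F_i,F_i']=-2(\Id-2\Pi_i)$ and $\mathcal D^*_{\Pi_i}(F'_i)=-F'_i/2$, and operators with different indices commute. By the equation for $\tau_i$, the terms proportional to $F_i'$ cancel, and
\[
\mathscr A_1K_i=2a\beta\tau_iq_i^2g_i(\Id-2\Pi_i).
\]

\emph{Step 1: diagonal terms.}
The operator $Z_i:=a^{-1}(\mathscr A_1K_i+\mathscr A_2K_i^0)$ is a function of the commuting projections $\Pi_j$, which we treat as numbers in $\{0,1\}$. If $\Pi_i=0$, then $K_i^0=q_i$ and
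\[
Z_i\leq\mu w_i-\mu q_i/4+6\beta\bar\tau q_i=\mu w_i-\mu q_i/8 .
\]
If $\Pi_i=1$, then $K_i^0=2+c_1S_i^{-\alpha}$. The first-order coefficient of $\partial_j$ in $\mathscr A_2$ is at least $-a\mu q_j/4$. For $j=i$ it is at least $a\mu[(1-q_i)S_i-q_i/4]$. Hence the first-order part of $\mathscr A_2$ maps $S_i$ to at least $a\mu(3/4-q_i)S_i$. Since also $\sum_j(\sigma_j\partial_jS_i)^2\leq a^2S_i^2$, we obtain
\[
Z_i\leq-c_1\alpha S_i^{-\alpha}\big[\mu(3/4-q_i)-a\big]-2\beta\underline\tau q_i^2 .
\]
For $q_i\leq1/2$, this is at most $-c_1\alpha\mu S_i^{-\alpha}/8$, while $K_i^0\leq7S_i^{-\alpha}$. For $q_i>1/2$, it is at most $c_1\mu-\beta\underline\tau/2=-\beta\underline\tau/4$, while $K_i^0\leq4$. In all cases,
\[
Z_i\leq-\lambda K_i^0+\mu w_i
\]
for a constant $\lambda>0$.

\emph{Step 2: the off-diagonal term.}
If $M=M^*$ commutes with the operators of index $i$, then for every $s>0$,
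\begin{equation}\label{eq:amgm}
\pm MF_i'\leq\|M\|\big(s\Id+s^{-1}\Pi_i\big).
\end{equation}
Taking $s=q_i$ gives $\pm(K_i-K_i^0)\leq C\sqrt a\,K_i^0$. Since $\{\Pi_i,F_i'\}=F_i'$, we have $\mathscr A_2(K_i-K_i^0)=M_iF_i'$, where $M_i$ is a real function of $t$, $q$ and the $\Pi_j$ with $j\neq i$. The function $\chi=q_ig_i$ satisfies
\[
\sum_j\big(q_j|\partial_j\chi|+q_j^2|\partial_j^2\chi|\big)\leq C\chi,\qquad\sum_jw_j|\partial_j\chi|\leq CS_ig_i .
\]
The second bound uses $\delta\sum_jk_{ij}w_j\leq CS_i$, which follows from \eqref{eq:k}. Thus $\|M_i\|\leq Ca^{3/2}S_ig_i$, and \eqref{eq:amgm} with $s=S_i$ gives $M_iF_i'\leq Ca^{3/2}(K_i^0+w_i)$. We now fix $a$ so small that
\begin{equation}\label{eq:nominal}
\tfrac12K_i^0\leq K_i\leq2K_i^0,\qquad(\mathscr A_1+\mathscr A_2)K_i\leq-\tfrac12\lambda aK_i^0+Cw_i .
\end{equation}

\emph{Step 3: perturbations.}
The operators $\mathcal P_t^*(\Pi_i)$ and $\mathcal P_t^*(F_i')$ are almost local at the site of $i$, because the term of $\mathcal P_t$ at distance $r$ contributes at most $f(r)$. Both have zero expectation in $\Omega$. For $s\geq0$, the operator $e^{s\mathcal P_t^*}(\Pi_i)$ is positive with zero expectation in $\Omega$, so it annihilates $\Omega$. Differentiating at $s=0$ gives $\mathcal P_t^*(\Pi_i)\Omega=0$. Lemma~\ref{lem:rel}(a), and Lemma~\ref{lem:rel}(b) with $s=q_i$, therefore yield
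\[
\mathcal P_t^*(K_i)\leq Cq_i^2g_i+g_i\sum_jf(d(i,j))\Pi_j .
\]
This term is absent if $\delta=0$, since then $\kappa=0$. If $\delta>0$, then \eqref{eq:k} gives $S_i\geq\delta k_{ij}S_j$, so that $g_i\leq2(\delta k_{ij})^{-\alpha}g_j$. Consequently,
\[
\kappa\mathcal P_t^*(K_i)\leq\kappa_0\sum_jf(d(i,j))K_j^0 .
\]
Finally, $\|\mathcal P_t'^*(K_i)\|\leq Cg_i\leq C\nu^{-\alpha}$.

\emph{Step 4: conclusion.}
Put $c=\lambda a/8$. By Step~3 and \eqref{eq:nominal},
\[
\mathscr AK_i\leq-2cK_i+\sum_jM_{ij}K_j+C(\nu+\kappa'\nu^{-\alpha}),\qquad M_{ij}=C\delta k_{ij}+\kappa_0f(d(i,j)).
\]
Choose $\delta_0$ and $\kappa_0$ so that the symmetric matrix $M$ has row sums at most $c$. The stochastic integrals in $\Tr(\rho K_i)$ are martingales, by the moment bounds on $1/q_i$. Since $\|K_i(0)\|\leq8$, Gronwall's inequality bounds $\max_i\mathbb E\Tr(\rho K_i)$ by the right-hand side of \eqref{eq:robust}. Now $\Pi_i\leq2K_i$ and \eqref{eq:dist} give \eqref{eq:robust}.

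If $\nu=\kappa'=0$, then $e^{ct}\sum_i\Tr(\rho K_i)$ is a nonnegative supermartingale and hence almost surely bounded. The last assertion follows from $\Id-|\Omega\rangle\langle\Omega|\leq\sum_i\Pi_i$.
\qed

\begin{remark}\label{rem:iv}
For $\delta=\nu=\kappa=\kappa'=0$, the control $u_i$ depends only on $Y_i$. The loop is then a decentralized protocol with channels $\sqrt{\theta_i}\,\Pi_i$ and $\sqrt{\gamma_i-\theta_i}\,\Pi_i$, which proves (i)$\Rightarrow$(iv) in Theorem~\ref{thm:main}. The coupling $\delta>0$ has power-law tails and falls outside \textbf{A2}; it is used only for robustness. The choice $\nu=\kappa'\leq1$ gives the asymptotic defect density $O(\kappa'^{\,1-\alpha})$.
\end{remark}

\section{Necessity of invertibility}\label{sec:nec}

We first approximate a protocol at a fixed time by a unitary circuit. We then show that one sufficiently accurate circuit can be corrected to produce the target exactly. Finally, we reduce the auxiliary spaces to boundedly many qubits.

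A \emph{layer} is a tensor product of unitary gates on disjoint sets of sites. A \emph{circuit of range $r$} is a product of layers whose maximal gate diameters sum to at most $r$. Conjugation by such a circuit enlarges supports by at most $r$. The \emph{tiling of side $\ell$} is the partition of $\Lambda$ by a grid of cubes of side $\ell$, colored with $2^D$ colors according to the parities of their grid coordinates. Distinct cubes of the same color are at distance greater than $\ell$.

\subsection{Locality of the monitored dynamics}

Fix a time $T$. Let $\mathcal K_x$ be the tensor product of the plant and auxiliary spaces at $x$ with the $L^2$ space of the Wiener process $Y_x$ on $[0,T]$. For a choice $\mathsf P$ of coefficients, the solution $\Psi^{\mathsf P}:=\Psi(T)$ of \eqref{eq:sse} is a unit vector of $\bigotimes_x\mathcal K_x$ that purifies $\bar\rho(T)$.

We say that $\mathsf P$ has \emph{range $R$} if, on $[0,T]$, the coefficients $H_x,L_x$ are supported in $B(x,R)$, depend only on records in $B(x,R)$, and are bounded by a fixed constant. A site is \emph{switched off} by setting its coefficients to zero. Put $p:=5D+5$.

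\begin{lemma}\label{lem:cone}
Let $R\geq\max\{T,2\}$ and $\ell\geq R^p$ be integers. Let $\mathsf P,\mathsf Q$ have range $R$, the same initial vector, and the same coefficients at all sites of $B(z,\ell)$. Let $\mathsf P',\mathsf Q'$ have range $R$ and arise from $\mathsf P,\mathsf Q$ by the same change of the coefficients at $z$. Then, for every operator $O$ on $\bigotimes_x\mathcal K_x$ supported outside $B(z,\ell)$,
\[
\big|\langle\Psi^{\mathsf P},O\Psi^{\mathsf Q}\rangle-\langle\Psi^{\mathsf P'},O\Psi^{\mathsf Q'}\rangle\big|\leq f(\ell)\|O\| ,
\]
where $f$ depends only on $D$ and on the bound on the coefficients.
\end{lemma}

See Appendix~\ref{app:cone} for the proof.

\begin{proposition}\label{prop:circuit}
Consider a decentralized protocol with a product initial vector. For every $T\geq1$, there are a product vector $\vac$ and a circuit $V$ on $\bigotimes_x\mathcal K_x$, with $2^D$ layers and range at most $CT^p$, such that the plant marginal $\sigma_T$ of $V\vac$ satisfies
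\[
\|\sigma_T-\bar\rho(T)\|_X\leq|X|^{3/2}f(T)\quad\text{for all }X\subseteq\Lambda .
\]
\end{proposition}

\proof
Let $R=\lceil(v+2)(1+T)\rceil$. For $r\geq R$, truncate $H_x$ and $L_x$ to $B(x,r)$ by the normalized partial trace. By \textbf{A2}, the result $\mathsf P_r$ has range $r$, and it is the original protocol for large $r$. Pass from $\mathsf P_r$ to $\mathsf P_{r+1}$ one site $y$ at a time. For the two solutions involved, It\^o's formula gives
\[
\tfrac{d}{dt}\langle\Psi,\Psi'\rangle=\big\langle\Psi,\big[\ii(H_y-H_y')+L_y^*L_y'-\tfrac12L_y^*L_y-\tfrac12L_y'^*L_y'\big]\Psi'\big\rangle ,
\]
where the inner product includes the reference expectation. By \textbf{A1} and $T\leq r$, we get $\|\Psi(T)-\Psi'(T)\|\leq f(r)$. If $d(y,X)>(r+1)^p$, Lemma~\ref{lem:cone} also bounds the change of the marginal on $X$ by $f(d(y,X))$. Summing over $y$ and over $r\geq R$ shows that replacing the protocol by $\mathsf P_R$ changes this marginal by at most $|X|f(T)$.

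Let $\Psi^Z$ be the final vector of $\mathsf P_R$ with all sites outside $Z$ switched off. Then $\vac:=\Psi^\emptyset$ is a product vector. Set $\ell=R^p$, take the tiling of side $3\ell$, and order its colors. For a cube $Q$, let $Z_Q$ consist of the sites of $Q^{+2\ell}$ that have a lower color than $Q$. By Lemma~\ref{lem:cone}, the marginals of $\Psi^{Z_Q}$ and $\Psi^{Z_Q\cup Q}$ outside $Q^{+\ell}$ differ by at most $|Q|f(\ell)$. Uhlmann's theorem gives a unitary $V_Q$ on $Q^{+\ell}$ with
\[
\Re\langle\Psi^{Z_Q\cup Q},V_Q\Psi^{Z_Q}\rangle\geq1-f(\ell).
\]
By Lemma~\ref{lem:cone} with $O=V_Q$, switching on a site outside $Q^{+2\ell}$ in both vectors changes this overlap by at most $f(\ell)$. Therefore
\begin{equation}\label{eq:gate}
\|V_Q\Psi^Z-\Psi^{Z\cup Q}\|^2\leq(1+|Z|)f(\ell)\quad\text{whenever }Z\cap Q^{+2\ell}=Z_Q .
\end{equation}

Let $V$ apply the gates $V_Q$ in increasing order of color. Given $X$, let $\mathcal Q$ be the smallest set of cubes that contains all cubes within distance $\ell$ of $X$ and, with each cube, all cubes of lower color within distance $2\ell$ of it. Its union $Z$ satisfies $X^{+\ell}\subseteq Z\subseteq X^{+C\ell}$. The gates outside $\mathcal Q$ do not affect the marginal of $V\vac$ on $X$. By \eqref{eq:gate}, the gates in $\mathcal Q$ map $\vac$ to within $|Z|^{3/2}f(\ell)$ of $\Psi^Z$. Finally, by Lemma~\ref{lem:cone}, switching on the sites outside $Z$ changes the marginal on $X$ by at most $\sum_{y\notin Z}f(d(y,X))\leq|X|f(\ell)$.
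\qed

Let $I(A:A')$ denote the mutual information in $\psi$. For $r\geq1$, set
\[
I(r):=\sup_{\Lambda,x}I\big(B(x,r):\Lambda\setminus B(x,2r)\big).
\]
We call $\psi$ \emph{short-range correlated} if $I(r)\leq f(r)$.

\begin{lemma}\label{lem:src}
If a decentralized protocol converges rapidly to $\psi$, then $\psi$ is short-range correlated.
\end{lemma}

\proof
Since $I(r)\leq Cr^D$, it suffices to consider large $r$. Partition $\Lambda$ into $A_1=B(x,r)$, $A_2=B(x,2r)\setminus B(x,r)$, $A_3=B(x,4r)\setminus B(x,2r)$ and the remainder $A_4$. Take $T=cr^{1/p}$, so that the circuit of Proposition~\ref{prop:circuit} has range at most $r/2$. Then $\sigma_T$ is a product state on $A_1\cup A_3$, and $\|\sigma_T-\psi\|_{B(x,4r)}\leq f(r)$. Fannes' inequality gives $I(A_1:A_3)\leq f(r)$. Since $\psi$ is pure,
\[
I(A_1:A_4\mid A_3)=I(A_1:A_4\mid A_2)\leq I(A_1A_2:A_4).
\]
By the chain rule, $I(A_1:A_3A_4)\leq f(r)+I(A_1A_2:A_4)$. The last term is the left-hand side with $2r$ in place of $r$, and it vanishes once $r$ exceeds the diameter of $\Lambda$. Iterating gives $I(r)\leq\sum_{j\geq0}f(2^jr)$.
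\qed

\subsection{From one approximate circuit to the exact target}

The next lemma is a local Newton step. It replaces a mixed state close to $\vac$ by a pure state that satisfies the same local constraints up to second order. The site spaces are arbitrary separable Hilbert spaces, and $n_x=\Id-|0_x\rangle\langle0_x|$.

\begin{lemma}\label{lem:newton}
Let $r\geq1$ be an integer, $0\leq\epsilon\leq1$ and $\xi\geq\epsilon^2$. Let $\omega$ be a state with $\omega(n_x)\leq\epsilon^2$ for all $x$ and $\omega(n_xn_y)\leq\xi^2$ whenever $d(x,y)>r$. There is a circuit $\mathsf W$ with $2^D$ layers and range $2^{D+2}r$, whose gates are $e^{G_Q}$ with $G_Q^*=-G_Q$ and $\|G_Q\|\leq Cr^D\epsilon$, such that
\[
\|O\mathsf W\vac\|\leq Cs^{2D}\big(\omega(O^*O)^{1/2}+\xi\big)
\]
for every $O$ with $\|O\|\leq1$ supported in a ball of radius $s\geq r$. The constants depend only on $D$.
\end{lemma}

See Appendix~\ref{app:newton} for the proof.

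\begin{proposition}\label{prop:round}
Let $\psi$ be short-range correlated. There is $r_*$ with the following property. Let $r_0\geq r_*$ be an integer. Suppose that, for every $\Lambda$, there is a circuit $V_0$ with $2^D$ layers and range $r_0$, acting on the plant and on separable auxiliary spaces, such that the plant marginal $\sigma$ of $V_0\vac$ satisfies
\begin{equation}\label{eq:onescale}
\|\sigma-\psi\|_{B(x,2r_0)}\leq r_0^{-4D-1}\quad\text{for all }x .
\end{equation}
Then $\psi\otimes\varphi=U\vac$ for a pure state $\varphi$ and a locally generated unitary $U$ on the same spaces.
\end{proposition}

\proof
\emph{Step 1: local tests for $\psi$.}
Let $A=B(x,r)$ and $A'=\Lambda\setminus B(x,2r)$. Then $F(\psi_{AA'},\psi_A\otimes\psi_{A'})^2\geq1-I(r)$. By Uhlmann's theorem, there is an isometry $J$ on the plant qubits of $B(x,2r)\setminus A$ with $|\langle\chi\otimes\chi',J\psi\rangle|^2\geq1-I(r)$, where $\chi$ purifies $\psi_A$ and $\chi'$ purifies $\psi_{A'}$. The plant operator
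\[
E_{x,r}:=\Id-J^*(|\chi\rangle\langle\chi|\otimes\Id)J
\]
is supported in $B(x,2r)$ and satisfies $0\leq E_{x,r}\leq\Id$ and $\psi(E_{x,r})\leq I(r)$.

Let $\Psi$ be any pure state of the plant and the auxiliary system, with auxiliary marginal $\varphi'$, and put $\eta=\Psi(E_{x,r})^{1/2}$. Then $J\Psi$ is within purified distance $\eta$ of a vector $\chi\otimes\Psi''$. Hence the marginal of $\Psi$ on $A$ and the entire auxiliary system is within $\eta$ of a state $\psi_A\otimes\varphi''$. In particular, $\varphi'$ is within $\eta$ of $\varphi''$, so this marginal is within $2\eta$ of $\psi_A\otimes\varphi'$. It follows that
\begin{equation}\label{eq:test}
(\psi\otimes\varphi')(P)\leq4\Psi(E_{x,r})\quad\text{for every projection $P$ supported in $B(x,r)$ with $P\Psi=0$.}
\end{equation}

\emph{Step 2: iteration.}
Let $C_1=1+2^{D+4}$ and $r_k=C_1^kr_0$. Given a circuit $V_k$ of range $r_k$, let $\varphi_k$ be the auxiliary marginal of $V_k\vac$, and set
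\[
\omega_k:=V_k^*(\psi\otimes\varphi_k)V_k,\qquad\epsilon_k:=\max_x\omega_k(n_x)^{1/2}.
\]
Applying \eqref{eq:test} to $P=V_kn_xV_k^*$ gives
\begin{equation}\label{eq:epsk}
\epsilon_k\leq2\max_x\|E_{x,r_k}^{1/2}V_k\vac\| .
\end{equation}
If $d(x,y)>4r_k$, then $\varphi_k$ is a product state on $B(x,r_k)\cup B(y,r_k)$. By Pinsker's inequality, $\psi$ is within $\sqrt{2I(r_k)}$ of the product of its marginals on these balls. Hence $\omega_k(n_xn_y)\leq\epsilon_k^4+f(r_k)$.

Apply Lemma~\ref{lem:newton} to $\omega_k$ with $r=4r_k$ and $\xi=\epsilon_k^2+f(r_k)$, and call the resulting circuit $\mathsf W_k$. Then $V_{k+1}:=V_k\mathsf W_k$ has range $r_{k+1}$. The operator $O=V_k^*E_{x,r_{k+1}}^{1/2}V_k$ is supported in $B(x,3r_{k+1})$, and $\omega_k(O^*O)=\psi(E_{x,r_{k+1}})\leq f(r_k)$. The lemma and \eqref{eq:epsk} yield
\[
\epsilon_{k+1}\leq C_2r_k^{2D}\big(\epsilon_k^2+f(r_k)\big),
\]
with $C_2$ and $f$ independent of $r_0$. For $y_k:=C_2C_1^{2D}r_k^{2D}\epsilon_k$, this reads $y_{k+1}\leq y_k^2+f(r_k)$.

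By \eqref{eq:onescale} and \eqref{eq:epsk}, $y_0\leq Cr_0^{-1/2}$. Choose $r_*$ so that $y_0\leq1/4$ and $f(r_0)\leq1/8$. Then $y_k\leq1/4$ and $y_{k+1}\leq y_k/4+f(r_k)$ for all $k$, so $y_k\to0$ uniformly in $\Lambda$. For any $\vartheta>0$, we therefore have $y_{k+1}\leq\vartheta y_k+f(r_k)$ for all large $k$. Since $r_k$ grows geometrically, $\epsilon_k\leq f(r_k)$ for a rapid function $f$.

\emph{Step 3: the limit.}
For each $\Lambda$, the product $U=V_0\mathsf W_0\mathsf W_1\cdots$ converges in norm. Run the layers of $\mathsf W_k$ during $[2^{-k-2},2^{-k-1}]$ and those of $V_0$ during $[1/2,1]$, using continuous pulses. The terms generating $\mathsf W_k$ have diameter at most $Cr_k$ and norm at most $C2^kr_k^D\epsilon_k\leq f(r_k)$. The terms generating $V_0$ have bounded diameter and norm. Thus $U$ is locally generated. Finally, $\psi\otimes\varphi_k\leq|\psi\rangle\langle\psi|\otimes\Id$ implies
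\[
\langle0|V_k^*\big(|\psi\rangle\langle\psi|\otimes\Id\big)V_k\vac\geq\langle0|\omega_k\vac\geq1-|\Lambda|\epsilon_k^2\longrightarrow1 .
\]
Hence $U\vac=\psi\otimes\varphi$ for a unit vector $\varphi$.
\qed

\subsection{Completion of the characterization}

So far, the auxiliary spaces contain the measurement records and are infinite-dimensional. The reset channels remove this restriction.

\begin{lemma}\label{lem:finiteaux}
A short-range correlated, weakly invertible target is invertible, with $2^{D+1}m$ auxiliary qubits per site.
\end{lemma}

\proof
Take the tiling of side $6\ell$ and enlarge each cube by $\ell$. Every ball $B(x,\ell)$ lies in an enlarged cube, and enlarged cubes of the same color are at distance greater than $4\ell$. For each enlarged cube $Q$, Lemma~\ref{lem:reset} gives a plant channel on $Q^{+\ell}$ within $f(\ell)$ of $\mathcal T_Q$. Let $\Phi_j$ be the tensor product of these channels for color $j$, and let $X_j$ be the union of the enlarged cubes of that color.

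The operator $h_x$ is within $f(\ell)$ of an operator supported in $B(x,\ell)$, and this ball meets at most one factor of $\Phi_j$. Applying \eqref{eq:reset} to that cube, or to $Q=\emptyset$, gives
\[
\Phi_j^*(h_x)\leq\sum_{y\notin X_j,\ d(x,y)\leq2^{-D}\ell}f(d(x,y))h_y+f(\ell)\Id .
\]
Compose the $2^D$ inequalities. The resulting sum runs over paths in $B(x,\ell)$ that contain a point outside $X_j$ for every $j$. There are no such paths, because $B(x,\ell)\subseteq X_j$ for some $j$. Hence every output $\sigma$ of $\Phi_{2^D}\circ\cdots\circ\Phi_1$ satisfies $\sigma(h_x)\leq f(\ell)$. By \eqref{eq:dist}, $\|\sigma-\psi\|_X\leq|X|^{3/2}f(\ell)$.

Each $\Phi_j$ has a unitary dilation with $2m$ fresh qubits per site. We obtain a circuit with $2^D$ layers and range $r_0=10\cdot2^D\ell$ that satisfies \eqref{eq:onescale} for large $\ell$. Proposition~\ref{prop:round} completes the proof.
\qed

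\noindent\textit{Proof of Theorem~\ref{thm:main}: }
Theorem~\ref{thm:lindblad} and Remark~\ref{rem:iv} show that (i) implies (iii) and (iv). Each of these implies (ii). Assume (ii). By Lemma~\ref{lem:src}, $\psi$ is short-range correlated. For a large constant $T$, the circuit of Proposition~\ref{prop:circuit} satisfies \eqref{eq:onescale} with $r_0=\lceil CT^p\rceil$, since its error on $B(x,2r_0)$ is at most $f(T)$. By Proposition~\ref{prop:round}, $\psi$ is weakly invertible, and Lemma~\ref{lem:finiteaux} gives (i).
\qed

Apart from Lemma~\ref{lem:src}, this argument uses the protocol at a single time. This yields a quantitative lower bound.

\begin{corollary}\label{cor:dichotomy}
Let $\psi$ be short-range correlated and not invertible. For every decentralized protocol with a product initial vector and all sufficiently large $t$,
\[
\sup_{\Lambda,x}\|\bar\rho(t)-\psi\|_{B(x,Ct^p)}\geq c\,t^{-p(4D+1)} .
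\]
\end{corollary}

\proof
Let $r_0=\lceil Ct^p\rceil$ bound the range of the circuit in Proposition~\ref{prop:circuit}. Suppose that, at a large time $t$, the error on all balls $B(x,2r_0)$ is at most $r_0^{-4D-1}/2$. Then \eqref{eq:onescale} holds, and Proposition~\ref{prop:round} and Lemma~\ref{lem:finiteaux} show that $\psi$ is invertible.
\qed

We finally determine when the tails in Theorem~\ref{thm:main}(iii) can be removed. Let $P_X$ be the support projection of $\psi_X$. Adapting \cite{MZ}, we say that $\psi$ has \emph{local topological quantum order} (LTQO) if, for every $O$ supported in $B(x,r)$ and every $s\geq0$,
\[
\big\|P_{B(x,r+s)}\big(O-\psi(O)\Id\big)P_{B(x,r+s)}\big\|\leq(1+r)^Cf(s)\|O\| .
\]

\begin{corollary}\label{cor:finite}
A generator as in Theorem~\ref{thm:main}(iii), with $H_x$ and $L_x$ supported in balls of fixed radius, exists if and only if $\psi$ is invertible and has LTQO.
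\end{corollary}

\proof
Suppose that $\psi$ is invertible and has LTQO. Take $H_x,L_x$ from Theorem~\ref{thm:lindblad} and truncate them to $H_{x,s},L_{x,s}$ on $B(x,s)$. Then $\psi(H_{x,s}^2+L_{x,s}^*L_{x,s})\leq f(s)$. With $P=P_{B(x,2s)}$, LTQO gives $\|H_{x,s}P\|+\|L_{x,s}P\|\leq f(s)$. Hence
\[
H_x':=(\Id-P)H_{x,s}(\Id-P),\qquad L_x':=L_{x,s}(\Id-P)
\]
annihilate $\psi$, lie within $f(s)$ of $H_x$ and $L_x$, and are almost local at $x$ uniformly in $s$. Let $\mathcal L'$ be their generator. The operator $O=(\mathcal L'-\mathcal L)^*(h_x)$ annihilates $\psi$, has norm at most $f(s)$, and is almost local at $x$ uniformly in $s$. Since $\min\{f(s),f(r)\}\leq\sqrt{f(s)f(r)}$, Lemma~\ref{lem:rel}(a) applies to $O/\sqrt{f(s)}$ uniformly in $s$. For a large constant $s$, the generator $\mathcal L'$ thus satisfies \eqref{eq:drift} with row sums at most $1/2$, and \eqref{eq:goal} follows as before.

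Conversely, suppose that such a generator exists. Then $\psi$ is invertible by Theorem~\ref{thm:main}. Let $O=O^*$ be supported in $B(x,r)$ with $\|O\|\leq1$, let $s$ be large, and let $\xi$ be a unit vector in the range of $P_{B(x,r+s)}$. All coefficients supported in $B(x,r+s)$ annihilate $\xi$, so $\xi$ is stationary when the other sites are switched off. By Lemma~\ref{lem:cone}, switching them on changes the expectation of $O$ at time $cs^{1/p}$ by at most $(1+r)^Df(s)$. Together with \eqref{eq:goal}, this gives $|\xi(O)-\psi(O)|\leq(1+r)^Cf(s)$, which is LTQO.
\qed

\section{Examples: Graph states and the toric code}\label{sec:ex}

Consider the graph state of a graph on $\Lambda$ whose edges have bounded length. Here $U$ consists of Hadamard and controlled-$Z$ gates, and no auxiliary qubits are needed. In \eqref{eq:sme},
\[
\Pi_i=\tfrac12\Big(\Id-\sigma_i^x\prod_{j\sim i}\sigma^z_j\Big),\qquad F_i=\sigma_i^z .
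\]
For $n$ qubits, a sector-population filter has $2^n-1$ coordinates, whereas \eqref{eq:filter} has $n$. Assumption \textbf{A4} allows the jump operators $\sigma_j^z\Pi_i$, $j\sim i$, with bounded time-varying rates, through which defects create further defects. For small $\kappa$ and $\nu=\kappa'=0$, Theorem~\ref{thm:filter} gives global error $\epsilon$ in time $O(\log(n/\epsilon))$.

More generally, no auxiliary qubits are needed for a unique ground state connected to a product state by a smooth, uniformly gapped path of finite-range Hamiltonians. Indeed, the spectral flow along such a path is locally generated \cite{BMNS}.

For negative examples, consider lattices with $|\Lambda|\leq L^C$ and $L\to\infty$. Suppose that there are a state $\psi'$ and a set $X$ with $\|\psi'-\psi\|_X=2$, although $\psi'$ and $\psi$ agree on $B(y,L)$ for all $y\in X^{+L}$. If $\psi$ were invertible, then $\psi'(h_y)\leq f(L)$ for these $y$. Estimate \eqref{eq:dist} would give $2\leq|X|^{3/2}f(L)$, which is impossible for large $L$.

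This argument applies to the GHZ state, with $X=\Lambda$ and the opposite relative sign in $\psi'$. It also applies to the planar toric code with boundaries that encode no logical qubit. There, $X$ is a large Wilson loop and $\psi'$ contains a pair of anyons, one on each side of the loop and far from it.

The toric code state is short-range correlated. Indeed, a stabilizer supported on two distant sets splits into two Pauli operators that commute with all generators, and each of them is a stabilizer up to sign. Corollary~\ref{cor:dichotomy} therefore bounds the local error of every decentralized protocol from below by a power of time.

\section{Conclusions and future work}\label{sec:concl}

A pure lattice state can be stabilized by a decentralized protocol at a size-independent exponential rate exactly when it is invertible. For this task, adaptive non-QND measurements, local quantum memory and unlimited local signal processing reach no target beyond those reached by one scalar filter per qubit, or by time-independent dissipation. With coupled filters, the convergence is robust to weak extensive time-varying perturbations, and the defect density stays small when target invariance fails.

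The measurement and control operators used here are designed for the target. It remains open to characterize size-independent stabilizability for prescribed operators. Further questions are whether the auxiliary qubits in Theorem~\ref{thm:main}(iv) can always be omitted, and what replaces invertibility for code spaces or for controllers with global classical communication.

\appendix

\section{Proof of Lemma~\ref{lem:cone}}\label{app:cone}

Let $\|O\|\leq1$. Enlarging $R$, we may assume that $R=\lfloor\ell^{1/p}\rfloor$. Put $w=2R^2$, and divide $[0,T]$ into $n=R(2w+1)^D$ steps of length $\vartheta\leq(2w+1)^{-D}$. Then $n(w+R)\leq R^p\leq\ell$. Let $\mathcal K(s)$ be the tensor product space containing the records up to time $s$. Solving \eqref{eq:sse} over one step defines an isometry $J_{\mathsf P}:\mathcal K(s)\to\mathcal K(s+\vartheta)$.

\emph{One step.} Suppose that $\mathsf P$ and $\mathsf Q$ agree on $B(x,w)$, and let $A$ be a contraction on $\mathcal K(s+\vartheta)$ supported outside $B(x,w)$. We claim that switching off $x$ in both protocols changes $J_{\mathsf P}^*AJ_{\mathsf Q}$ by at most $C2^{-R}$.

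Let $\zeta\in\mathbb C^R$. For $j=1,\dots,R$ and each site $y$ with $2(j-1)R<d(x,y)\leq2jR$, replace the noise coefficient by $\zeta_jL_y$ and the drift coefficient by $-\ii\zeta_jH_y-\frac12\zeta_j^2L_y^*L_y$. The resulting maps $J_{\mathsf P}(\zeta)$ and $J_{\mathsf Q}(\zeta)$ are entire, because their Picard series converge locally uniformly. For real $\zeta$ they are isometries. In It\^o's formula for the squared $L^2$ norm, only the modified sites contribute, and there are at most $1/\vartheta$ of them. Hence both maps are bounded by a constant on the polydisc $|\zeta_j|\leq2$.

Let $\Delta(\zeta)$ be the change of $J_{\mathsf P}(\bar\zeta)^*AJ_{\mathsf Q}(\zeta)$ when $x$ is switched off. It is entire and bounded by $C$ on the polydisc. Suppose that $\zeta$ is real and $\zeta_j=0$. The sites with $d(x,y)\leq2(j-1)R$ involve only the systems and records in $B(x,(2j-1)R)$. The sites with $d(x,y)>2jR$ involve only those outside this ball. Both maps therefore factorize as tensor products, and they have the same inner isometry. This isometry cancels in $J_{\mathsf P}(\zeta)^*AJ_{\mathsf Q}(\zeta)$, so $\Delta(\zeta)=0$.

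By analyticity, $\Delta$ vanishes on each complex hyperplane $\zeta_j=0$. Thus $\Delta(\zeta)/\prod_j\zeta_j$ is entire, and the maximum principle gives $\|\Delta(1,\dots,1)\|\leq C2^{-R}$, as claimed.

\emph{All steps.} Set $\ell_k=\ell-k(w+R)$ and $A_0=O$. Suppose that $A_k$ is a contraction on $\mathcal K(T-k\vartheta)$ supported outside $B(z,\ell_k)$. In the step ending at $T-k\vartheta$, switch off the sites of $B(z,\ell_k-w)$ one at a time in both protocols. Call the resulting isometries $\tilde J_{\mathsf P}$ and $\tilde J_{\mathsf Q}$. Then $A_{k+1}:=\tilde J_{\mathsf P}^*A_k\tilde J_{\mathsf Q}$ is a contraction supported outside $B(z,\ell_{k+1})$, and
\[
\|A_{k+1}-J_{\mathsf P}^*A_kJ_{\mathsf Q}\|\leq C(2\ell+1)^D2^{-R}.
\]
Consequently, $\langle\Psi^{\mathsf P},O\Psi^{\mathsf Q}\rangle$ is within $Cn(2\ell+1)^D2^{-R}\leq f(\ell)$ of $\langle\Psi(0),A_n\Psi(0)\rangle$. Since $z$ is switched off in every step, the pair $(\mathsf P',\mathsf Q')$ leads to the same operator $A_n$.
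\qed

\section{Proof of Lemma~\ref{lem:newton}}\label{app:newton}

Fix a total order on $\Lambda$, and let $\Gamma_x:=\{y\in B(x,r)\mid y\geq x\}$. Vectors on a subset of $\Lambda$ are extended by $|0_y\rangle$ on the other sites. For $x\in B\subseteq\Lambda$, define
\[
v_x:=n_x\omega_{\Gamma_x}|0_{\Gamma_x}\rangle,\qquad v_x^B:=n_x\omega_{\Gamma_x\cap B}|0_{\Gamma_x\cap B}\rangle .
\]
We repeatedly use the bound
\begin{equation}\label{eq:cs}
\|A\omega_B|0_B\rangle\|\leq\omega(A^*A)^{1/2}\quad\text{for $A$ supported in $B$}.
\end{equation}
In particular, $\|v_x\|\leq\epsilon$ and $\|v_x^B\|\leq\epsilon$. For a cube $Q$ of the tiling of side $2r$, set
\[
G_Q:=\sum_{x\in Q}\big(|v_x\rangle\langle0_{\Gamma_x}|-|0_{\Gamma_x}\rangle\langle v_x|\big)\otimes\Id_{\Lambda\setminus\Gamma_x}.
\]
This operator is supported in $Q^{+r}$, has norm at most $|Q|\epsilon$, and satisfies $G_Q\vac=\sum_{x\in Q}v_x$. Let $\mathsf W$ be the product of the gates $e^{G_Q}$, with one layer per color.

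We first show that, for every $B\subseteq\Lambda$,
\begin{equation}\label{eq:first}
\Big\|\omega_B|0_B\rangle-|0_B\rangle-\sum_{x\in B}v_x^B\Big\|\leq3|B|^{3/2}\xi .
\end{equation}
Write $P(Z)=\prod_{y\in Z}(\Id-n_y)$ and $B_{<x}=\{y\in B\mid y<x\}$. Decomposing according to the first excited site gives
\[
\omega_B|0_B\rangle=\omega(P(B))|0_B\rangle+\sum_{x\in B}P(B_{<x})n_x\omega_B|0_B\rangle,\qquad1-\omega(P(B))\leq|B|\epsilon^2 .
\]
Let $P'=P(B\setminus\Gamma_x)$. The sites of $B\setminus\Gamma_x$ that are not in $B_{<x}$ are at distance greater than $r$ from $x$. By \eqref{eq:cs}, replacing $P(B_{<x})$ by $P'$ changes the term of $x$ by at most $|B|^{1/2}\xi$. Moreover, for a unit vector $\chi$ on $\Gamma=\Gamma_x\cap B$, the Cauchy--Schwarz inequality gives
\[
\big|\big\langle\chi,\,v_x^B-P'n_x\omega_B|0_B\rangle\big\rangle\big|=\big|\omega\big((\Id-P')\,|0_\Gamma\rangle\langle\chi|\,n_x\big)\big|\leq\omega(\Id-P')^{1/2}\omega(n_x)^{1/2}\leq|B|^{1/2}\epsilon^2 .
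\]
Summing over $x$ proves \eqref{eq:first}.

Now let $O$ be as in the lemma. Let $Z$ be the union of the cubes whose gates, regarded as acting on $Q^{+r}$, lie in the backward light cone of the support of $O$. Choose a ball $B$ of radius at most $Cs$ that contains $Z^{+r}$ and the support of $O$. The other gates cancel in $\mathsf W^*O^*O\mathsf W$. Expanding the remaining product of unitaries to first order gives
\[
\|O\mathsf W\vac\|\leq\Big\|O\Big(\vac+\sum_{x\in Z}v_x\Big)\Big\|+|B|^2\epsilon^2 .
\]
For $x\in Z$, we have $v_x=v_x^B$. For $x\in B\setminus Z$, the set $\Gamma_x$ does not meet the support of $O$, so $\|Ov_x^B\|\leq\epsilon\|O\vac\|$. Since $\|(\Id-\omega_B)|0_B\rangle\|^2\leq1-\omega(P(B))\leq|B|\epsilon^2$, the bound \eqref{eq:cs} gives $\|O\vac\|\leq\omega(O^*O)^{1/2}+|B|^{1/2}\epsilon$. Combining these estimates with \eqref{eq:cs} and \eqref{eq:first}, we obtain
\[
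\|O\mathsf W\vac\|\leq(1+|B|\epsilon)\,\omega(O^*O)^{1/2}+5|B|^2\xi .
\]
The lemma follows from $|B|\leq Cs^D$.
\qed

\end{document}
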